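\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hq}{\hat{H}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the validity of a quasicontinuum method\\ in the case of fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a chain of atoms with first and second neighbour interactions of Lennard-Jones type, stretched so far that it breaks. Sch\"affner and Schl\"omerkemper proved that its quasinonlocal quasicontinuum approximation has the correct minimal energy at first order, and breaks at the boundary, if every element of the continuum mesh contains at least two bonds. We give a short and self-contained proof of this theorem, including the underlying $\Gamma$-convergence. One inequality for the discrete energy removes the atomistic/continuum interface before the limit is taken. The remaining boundary layer energies are distances in the space of strains and are compared by the triangle inequality.
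\end{abstract}

\noindent\textbf{Key words.} Quasicontinuum method; boundary layers; $\Gamma$-convergence; fracture.

\noindent\textbf{AMS subject classifications.} 49J45, 74R10, 74G65, 70C20

\section{Introduction}

A simulation of a crystal with defects needs atomic resolution only near the defects. The quasicontinuum (QC) method \cite{TOP} therefore uses a local energy elsewhere, and interpolates the deformation there between selected representative atoms. Its quasinonlocal (QNL) variant \cite{SMSJ} couples the two descriptions without spurious forces at their interface. A survey is given in \cite{LO}.

Sch\"affner and Schl\"omerkemper \cite{SS} studied the QNL-method for a one-dimensional Lennard-Jones chain by $\Gamma$-convergence. Their main result, \cite[Theorem 5.7]{SS}, concerns fracture. Suppose that neighbouring representative atoms in the continuum region are at least two lattice spacings apart. Then the first order $\Gamma$-limit of the QC energy differs from the atomistic one, found in \cite{SSZ}, only in the cost of interior cracks. The two limits have the same minimum, and the minimizers of the QC limit break at the boundary.

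The proof in \cite{SS} first determines the $\Gamma$-limit for general meshes. A crack at the boundary can then have four positions relative to the interface, each with its own lower bound and recovery sequence. Further lemmas show that three of the four resulting energies are irrelevant on a coarse mesh. We reach the theorem directly, by two observations.

The first is that an interface element with at least two bonds stores enough energy to continue the atomistic region by a bond in equilibrium. This gives the inequality \eqref{key}, which holds for a finite number of atoms and has no interface term. The second is that the energy of a piece of the chain is the length of a path in the space of strains, in which a broken bond is the point $\infty$. The lower bound and the comparison of the crack energies then reduce to splitting and joining paths. In particular, we need no compactness theorem in $BV$ or $SBV$ and no selection of bonds close to equilibrium. A single recovery sequence treats any number of cracks. No result of \cite{SS} or \cite{SSZ} is used in the proofs.

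Section~2 contains the model and the hypotheses. In Section~3 we express the boundary layer energies as distances, and in Section~4 we derive the $\Gamma$-limit. The main theorem, Theorem~\ref{main}, is stated and proved in Section~5. Its mesh condition is imposed on $[0,1]$, as in the proof in \cite{SS}. The open interval printed in the statement there is a slip, see Remark~\ref{rem}.

Error estimates for the QNL-method in one dimension can be found in \cite{O}, and the effect of an atomistic/continuum coupling on the position of a crack is analyzed in \cite{BLL}. The approach of \cite{SS} is extended to interactions of finite range in \cite{S}, see also \cite{SS18}. Boundary layers of Lennard-Jones chains are related to Bellman equations in \cite{JKST}.

Several of our ingredients are known. The arrangement of the energy in non-negative terms comes from \cite{BC,SSZ,SS}. The continuation by equilibrium bonds occurs in the proof of \cite[Lemma 5.4]{SS}, where it is applied to one of the limiting cell problems; we apply it to the discrete energy itself. The last part of Lemma~\ref{lem:g} follows the argument of \cite[Lemma 5.5]{SS}. Our distance is a Ma\~n\'e potential in the sense of discrete Aubry--Mather theory \cite{GT,Z}, and it plays the role of the geodesic distance in the theory of phase transitions \cite{Ba}. The view of a broken bond as a phase at infinity goes back to \cite{Tr}.

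We restrict ourselves to the main theorem of \cite{SS}. The further results of that paper, on the elastic regime and on the $\Gamma$-limit for finer meshes, are not reproved here.

\section{Setting of the Problem}

Let $\lambda_n=1/n$. A deformation of the chain is a continuous function $u$ on $[0,1]$ which is affine on each interval $\lambda_n(i,i+1)$, $i=0,\dots,n-1$. We call $i$ a \emph{bond}, and the slope $z_i$ of $u$ on this interval its \emph{strain}. Given $\ell,\theta_0,\theta_1>0$, the boundary conditions are
\begin{equation}\label{bc}
u(0)=0,\qquad u(1)=\ell,\qquad z_0=\theta_0,\qquad z_{n-1}=\theta_1 .
\end{equation}
In \cite{SS}, $\theta_j$ is denoted by $u_j^{(1)}$. The atomistic energy is
\[
H_n(u)=\lambda_n\sum_{i=0}^{n-1}J_1(z_i)+\lambda_n\sum_{i=0}^{n-2}J_2\Big(\frac{z_i+z_{i+1}}2\Big).
\]
Fix integers $0<k_n^1<k_n^2<n-2$ and a set $\T_n\subset\{0,\dots,n\}$ of representative atoms which contains $\{0,\dots,k_n^1\}\cup\{k_n^2,\dots,n\}$. If $t<t'$ are consecutive points of $\T_n\cap[k_n^1,k_n^2]$, we call the set of bonds $K=\{t,\dots,t'-1\}$ an \emph{element} and write $|K|=t'-t$. The first element $K_n^0$ and the last element $K_n^1$ are the \emph{interface elements}, and the others are \emph{inner}.

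A deformation is \emph{admissible} if it satisfies \eqref{bc} and its strain has a constant value $z_K$ on each element $K$. For admissible $u$, the QC energy $\Hq_n(u)$ is obtained from $H_n(u)$ by replacing
\[
J_2\Big(\frac{z_i+z_{i+1}}2\Big)\quad\text{with}\quad \frac12\big(J_2(z_i)+J_2(z_{i+1})\big)\qquad\text{for }k_n^1\le i\le k_n^2-2 .
\]
For all other $u\in L^1(0,1)$ we put $\Hq_n(u)=+\infty$.

We turn to the potentials. Let
\begin{equation}\label{J0}
J_0(z)=J_2(z)+\tfrac12\inf\{J_1(y_1)+J_1(y_2):y_1+y_2=2z\},
\end{equation}
and let $J_0^{**}$ be its convex and lower semicontinuous envelope. Of the hypotheses [LJ1]--[LJ4] of \cite{SS} we need only the following parts.
\begin{itemize}
\item[{[H1]}] The functions $J_1,J_2:\R\to(-\infty,+\infty]$ have a common domain $D\supset(0,\infty)$, are continuous on $D$ and tend to $0$ at $+\infty$. There are $c_1,c_2>0$ and a convex $\Psi:\R\to[0,+\infty]$, with $\Psi(z)/|z|\to\infty$ as $z\to-\infty$, such that
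\[
c_1(\Psi(z)-1)\le J_j(z)\le c_2\max\{\Psi(z),|z|\}\qquad\text{for }z\in\R,\ j=1,2 .
\]
\item[{[H2]}] $J_0$ has a unique minimizer $\gamma>0$. Moreover, $J_0(\gamma)<J_0(\infty):=\lim_{z\to\infty}J_0(z)$, and $J_0=J_0^{**}$ on $(-\infty,\gamma]$.
\item[{[H3]}] For $z=\gamma$, the infimum in \eqref{J0} is attained by exactly one pair. By symmetry, this pair is $(\gamma,\gamma)$.
\end{itemize}
Note that $D=\operatorname{dom}\Psi$ is an interval. We set
\[
e=-J_0(\gamma),\qquad W(y,z)=J_2\Big(\frac{y+z}2\Big)+\frac12J_1(y)+\frac12J_1(z)+e,\qquad V(z)=W(z,z).
\]
The function $R$ of \cite[Lemma 5.4]{SS} is $W(\cdot,\gamma)-\frac32V$. Hence the additional assumptions of \cite[Theorem 5.7]{SS} include
\begin{itemize}
\item[{[H4]}] $J_1(\gamma)<0$, and $W(z,\gamma)\le\frac32V(z)$ for all $z\in D$.
\end{itemize}
The last assertion of that theorem is made under one more assumption:
\begin{itemize}
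\item[{[H5]}] For each $\theta\in\{\theta_0,\theta_1\}$ there is $\eta_\theta>0$ such that $\frac12J_1(\gamma)+J_2\big(\frac{z+\gamma}2\big)\le0$ whenever $J_1(z)<J_1(\theta)+2\eta_\theta$.
\end{itemize}

The assumptions on $\T=(\T_n)$ are those of \cite{SS}. First,
\begin{equation}\label{scales}
k_n^1\to\infty,\qquad n-k_n^2\to\infty,\qquad k_n^1+(n-k_n^2)+\max_K|K|=o(n).
\end{equation}
Second, the limits $\hat r(\T)=\lim_n|K_n^0|$ and $\hat l(\T)=\lim_n|K_n^1|$, and the limiting minimal mesh size $b(x,\T)$ at each $x\in[0,1]$, exist in $\N\cup\{\infty\}$. The meaning of $b(x,\T)$ is that
\begin{equation}\label{b}
\liminf_{n\to\infty}|K_n|\ge b(x,\T)\quad\text{for all inner elements $K_n$ with }\lambda_n\min K_n\to x,
\end{equation}
and that $|K_n|\to b(x,\T)$ for one such sequence. Filling in with this sequence shows that \eqref{b} also holds along subsequences. Third, the mesh is coarse:
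\begin{equation}\label{coarse}
\hat r(\T)\ge2,\qquad \hat l(\T)\ge2,\qquad b(x,\T)\ge2\quad\text{for all }x\in[0,1].
\end{equation}

From now on we assume [H1]--[H4], \eqref{scales}--\eqref{coarse} and $\ell>\gamma$. We study the first order energy
\[
\Hq_{1,n}(u)=\frac{\Hq_n(u)-J_0(\gamma)}{\lambda_n},
\]
which is called $\Hq_{1,n}^{\ell,k_n,\T_n}$ in \cite{SS}. The limiting deformations form the set $SBV_c^\ell(0,1)$ of all functions
\[
u(t)=\gamma t+\sum_{x\in S_u,\ x<t}[u](x),\qquad 0<t<1,
\]
where $S_u\subset[0,1]$ is finite and the jumps $[u](x)$ are positive with sum $\ell-\gamma$. In particular, $S_u\neq\emptyset$. All limit functionals below are understood to be $+\infty$ on $L^1(0,1)\setminus SBV_c^\ell(0,1)$.

\section{Boundary Layer Energies}

We admit $\infty$ as a strain. Let $X=D\cup\{\infty\}$, with the topology of the extended real line, and put $J_1(\infty)=J_2(\infty)=0$. Then $W$ is symmetric and continuous on $X\times X$, and
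\begin{equation}\label{Winf}
W(z,\infty)=\tfrac12J_1(z)+e,\qquad V(\infty)=e .
\end{equation}
We write $y^-=\max\{-y,0\}$.

\begin{lemma}\label{lem:W}
The function $W$ vanishes at $(\gamma,\gamma)$ and is positive elsewhere; in particular, $e>0$. For every $\eps>0$ there is $\kappa_\eps>0$ such that
\[
W(y,z)\ge\kappa_\eps(1+y^-)\qquad\text{for all }y,z\in X\text{ with }|y-\gamma|\ge\eps .
\]
\end{lemma}

\begin{proof}
For finite $y,z$ we have $W(y,z)\ge J_0(\frac{y+z}2)+e\ge0$. By [H2] and [H3], equality holds throughout exactly for $y=z=\gamma$. Passing to the limit, we get $W(y,z)\ge J_0(\infty)+e>0$ if $y$ or $z$ is infinite.

Let $r=\inf D$. If $r\notin D$, then $J_1(z)\to\infty$ as $z\downarrow r$. This is clear for $r=-\infty$. For finite $r$, [H2] gives $J_0^{**}(r)=J_0(r)=\infty$, so that $J_1+J_2\ge J_0^{**}\to\infty$ by lower semicontinuity. The bounds in [H1] then force $\Psi\to\infty$ and $J_1\to\infty$.

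Since $J_1,J_2$ are bounded below, it follows that the sublevel sets of $W$ in $X\times X$ are compact. Hence $W$ has a positive lower bound on the closed set $\{|y-\gamma|\ge\eps\}$. Finally, [H1] gives $W(y,z)\ge1+y^-$ for all $z$ if $y$ is sufficiently negative.
\end{proof}

A \emph{path} from $z_0$ to $z_m$ is a finite sequence $P=(z_0,\dots,z_m)$ in $X$, where $m\ge0$. We define its length and the associated distance by
\[
L(P)=\sum_{i=0}^{m-1}W(z_i,z_{i+1}),\qquad d(y,z)=\inf\{L(P):P\text{ is a path from $y$ to }z\}.
\]
Paths can be reversed and joined, so $d$ is symmetric and satisfies the triangle inequality. Since $W$ is continuous, the infimum does not change if all intermediate entries are required to be finite.

The boundary layer energies of \cite{BC,SSZ,SS} are infima over deformations $v$ of a chain with unit spacing. In the variables $z_i=v^{i+1}-v^i$, each of them is the infimum of
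\[
\tfrac12J_1(z_0)+L(z_0,\dots,z_m)
\]
over paths in $D$; a tail of strains equal to $\gamma$ contributes nothing and is omitted. The constraint is $z_0=\theta$, $z_m=\gamma$ for $B(\theta,\gamma)$, it is $z_m=\theta$ for $B_b(\theta)$, and it is $z_m=\gamma$ for $B(\gamma)$. Since $\frac12J_1(z_0)=W(\infty,z_0)-e$, these definitions say that
\[
B(\theta,\gamma)=\tfrac12J_1(\theta)+d(\theta,\gamma),\qquad B_b(\theta)=d(\infty,\theta)-e,\qquad B(\gamma)=d(\infty,\gamma)-e .
\]
The energies of a jump at the boundary and in the interior are therefore
\begin{align*}
B_{BJ}(\theta)&:=\tfrac12J_1(\theta)+B_b(\theta)+B(\gamma)+2e=\tfrac12J_1(\theta)+d(\theta,\infty)+d(\infty,\gamma),\\
B_{IJ}&:=2B(\gamma)+2e=2d(\gamma,\infty).
\end{align*}
Thus the additional energy of a crack at $j\in\{0,1\}$ is the cost of a detour through $\infty$:
\begin{equation}\label{g}
g(j):=B_{BJ}(\theta_j)-B(\theta_j,\gamma)=d(\theta_j,\infty)+d(\infty,\gamma)-d(\theta_j,\gamma).
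\end{equation}

\begin{lemma}\label{lem:g}
For $j=0,1$ we have $0\le g(j)\le B_{IJ}<2e$. If {\rm[H5]} holds, then $g(j)>0$.
\end{lemma}

\begin{proof}
The first two inequalities are triangle inequalities. The third follows from
\[
B_{IJ}\le2W(\gamma,\infty)=J_1(\gamma)+2e<2e .
\]
Now assume [H5], and let $\theta=\theta_j$ and $0<\eta\le\eta_\theta$. Take a path from $\theta$ to $\infty$ of length less than $d(\theta,\infty)+\eta$ whose last but one entry $z$ is finite. Then $W(z,\infty)<W(\theta,\infty)+\eta_\theta$, that is, $J_1(z)<J_1(\theta)+2\eta_\theta$. By [H5], $W(z,\gamma)\le W(z,\infty)$, so replacing the last entry by $\gamma$ does not increase the length. Letting $\eta\to0$, we find $d(\theta,\gamma)\le d(\theta,\infty)$. Hence $g(j)\ge d(\infty,\gamma)\ge\kappa_1>0$.
\end{proof}

\section{First order $\Gamma$-Limit}

Let $n$ be so large that the interface elements are distinct and contain at least two bonds each, and let $\Hq_{1,n}(u)<\infty$. To each of the $n-1$ second neighbour terms we add $\frac12J_1(z_i)+\frac12J_1(z_{i+1})+e$. It becomes $\frac12(V(z_i)+V(z_{i+1}))$ if $k_n^1\le i\le k_n^2-2$, and $W(z_i,z_{i+1})$ otherwise. What remains of $\Hq_{1,n}(u)$ is the constant $c=\frac12J_1(\theta_0)+\frac12J_1(\theta_1)+e$. Thus
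\begin{equation}\label{identity}
\begin{split}
\Hq_{1,n}(u)=c&+L(z_0,\dots,z_{k_n^1})+\big(|K_n^0|-\tfrac12\big)V(z_{k_n^1})\\
&+L(z_{n-1},\dots,z_{k_n^2-1})+\big(|K_n^1|-\tfrac12\big)V(z_{k_n^2-1})+\sum_{K\text{ inner}}|K|\,V(z_K).
\end{split}
\end{equation}
We have $|K_n^j|-\frac12\ge\frac32$, and $\frac32V\ge W(\cdot,\gamma)$ by [H4]. So each interface term pays for one more step, which ends in $\gamma$:
\begin{equation}\label{key}
\Hq_{1,n}(u)\ge c+L(P_n^0)+L(P_n^1)+\sum_{K\text{ inner}}|K|\,V(z_K).
\end{equation}
Here $P_n^0=(z_0,\dots,z_{k_n^1},\gamma)$ and $P_n^1=(z_{n-1},\dots,z_{k_n^2-1},\gamma)$. The path $P_n^j$ runs from $\theta_j$ to $\gamma$, and the strain of every bond outside the inner elements is an entry of $P_n^0$ or $P_n^1$.

In the following we suppress the dependence of the strains of $u_n$ on $n$, and we allow $n$ to run through a subsequence.

\begin{proposition}\label{prop:compact}
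Let $\sup_n\Hq_{1,n}(u_n)<\infty$. Then the strains are bounded below uniformly in $n$, and a subsequence of $(u_n)$ converges in $L^1(0,1)$ to some $u\in SBV_c^\ell(0,1)$. Along this subsequence, for every $x\in S_u$ there are bonds $i_n(x)$ with $\lambda_ni_n(x)\to x$ and $z_{i_n(x)}\to\infty$.
\end{proposition}

\begin{proof}
Every bond $i$ has its own term of the form $W(z_i,\cdot)$ in \eqref{identity}, with weight at least $\frac12$. By Lemma~\ref{lem:W}, for each $\eps>0$ there is $C_\eps$, independent of $n$, such that
\[
\sum_{i:\,|z_i-\gamma|\ge\eps}(1+z_i^-)\le C_\eps .
\]
Call a bond \emph{long} if $z_i\ge\gamma+1$. Taking $\eps=1$, we see that the strains are bounded below and that at most $C_1$ bonds are long. The other bonds satisfy $|z_i-\gamma|\le(1+\gamma)(1+z_i^-)$, whence
\[
\lambda_n\sum_{i\text{ not long}}|z_i-\gamma|\le\eps+\lambda_n(1+\gamma)C_\eps .
\]
As $\eps$ is arbitrary, the left-hand side tends to zero. By \eqref{bc}, the positive numbers $\lambda_n(z_i-\gamma)$ belonging to the long bonds thus have sum $\ell-\gamma+o(1)$.

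Along a subsequence, the long bonds are $i_n^1,\dots,i_n^N$ with $N$ fixed, $\lambda_ni_n^p\to x_p\in[0,1]$ and $\lambda_n(z_{i_n^p}-\gamma)\to a_p\ge0$, where $\sum_pa_p=\ell-\gamma$. Integrating $u_n'$ gives
\[
u_n(t)\to u(t):=\gamma t+\sum_{p:\,x_p<t}a_p
\]
boundedly and almost everywhere, hence in $L^1(0,1)$. Each $x\in S_u$ equals some $x_p$ with $a_p>0$, and we take $i_n(x)=i_n^p$.
\end{proof}

We extend the function $g$ of \eqref{g} to $[0,1]$ by $g(x)=b(x,\T)e$ for $0<x<1$. By Lemma~\ref{lem:g} and \eqref{coarse},
\begin{equation}\label{gb}
g(x)\le b(x,\T)e\qquad\text{for all }x\in[0,1].
\end{equation}
We also set $c_*=B(\theta_0,\gamma)+B(\theta_1,\gamma)+e=c+d(\theta_0,\gamma)+d(\theta_1,\gamma)$.

\begin{theorem}\label{thm:gamma}
The functionals $\Hq_{1,n}$ $\Gamma$-converge in $L^1(0,1)$ to
\[
F(u)=c_*+\sum_{x\in S_u}g(x),\qquad u\in SBV_c^\ell(0,1).
\]
\end{theorem}

\begin{proof}
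\textbf{Liminf inequality.} Let $u_n\to u$ in $L^1(0,1)$. Passing to a subsequence, we may assume that the energies converge to a finite limit and that the conclusions of Proposition~\ref{prop:compact} hold. For each $x\in S_u$, we may also assume that $i_n(x)$ lies in an inner element either for all $n$ or for none.

In \eqref{key} we always have $L(P_n^j)\ge d(\theta_j,\gamma)$ and $V\ge0$, which accounts for $c_*$. We show that each $x\in S_u$ improves the bound for one of the terms by $g(x)$.

If $i_n(x)$ lies in an inner element $K_n$, then $\lambda_n\min K_n\to x$ and $V(z_{K_n})\to e$. By \eqref{b} and \eqref{gb},
\[
\liminf_{n\to\infty}|K_n|\,V(z_{K_n})\ge b(x,\T)e\ge g(x).
\]
Otherwise, \eqref{scales} shows that $x=j\in\{0,1\}$ and that $z=z_{i_n(x)}$ is an entry of $P_n^j$ for large $n$. Replace this entry by $\infty$. The length changes by $o(1)$, because the two adjacent entries $y$ are bounded below and thus
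\[
W(y,z)-W(y,\infty)=J_2\Big(\frac{y+z}2\Big)+\frac12J_1(z)\to0 .
\]
The new path runs from $\theta_j$ through $\infty$ to $\gamma$. Hence
\[
\liminf_{n\to\infty}L(P_n^j)\ge d(\theta_j,\infty)+d(\infty,\gamma)=d(\theta_j,\gamma)+g(j).
\]
By \eqref{scales}, different points of $S_u$ concern different terms of \eqref{key} for large $n$. Adding the estimates gives $\lim_n\Hq_{1,n}(u_n)\ge F(u)$.

\textbf{Limsup inequality.} Let $F(u)<\infty$ and $\eta>0$. For $j=0,1$ we choose a path $Q^j$ from $\theta_j$ to $\gamma$ as follows. If $j\notin S_u$, all its entries are finite and $L(Q^j)\le d(\theta_j,\gamma)+\eta$. If $j\in S_u$, exactly one entry is infinite and $L(Q^j)\le d(\theta_j,\gamma)+g(j)+\eta$.

Assign the entries of $Q^0$ as strains to the bonds $0,1,\dots$, those of $Q^1$ to the bonds $n-1,n-2,\dots$, and $\gamma$ to all other bonds. For large $n$, the two paths fit into the atomistic regions by \eqref{scales}. For $j\in S_u\cap\{0,1\}$, let $I_n(j)$ consist of the bond which carries the infinite entry of $Q^j$. For $x\in S_u\cap(0,1)$ we have $b(x,\T)<\infty$, and we choose inner elements $I_n(x)$ with $\lambda_n\min I_n(x)\to x$ and $|I_n(x)|=b(x,\T)$ for large $n$. On these sets we change the strains to
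\[
z_i=s_n\frac{[u](x)}{|I_n(x)|}\qquad\text{for }i\in I_n(x),\ x\in S_u,
\]
where $s_n$ is determined by $\sum_{i=0}^{n-1}z_i=n\ell$. This equation reads $s_n(\ell-\gamma)+n\gamma+O(1)=n\ell$, so $s_n=n+O(1)$.

The deformation $u_n$ with these strains and $u_n(0)=0$ is admissible, and $u_n\to u$ boundedly and almost everywhere. Its strain is $\gamma$ on the interface elements and tends to $\infty$ on each $I_n(x)$. By \eqref{identity} and the continuity of $W$,
\[
\lim_{n\to\infty}\Hq_{1,n}(u_n)=c+L(Q^0)+L(Q^1)+\sum_{x\in S_u\cap(0,1)}b(x,\T)e\le F(u)+2\eta .
\]
Since $\eta$ is arbitrary, the $\Gamma$-limsup at $u$ is at most $F(u)$.
\end{proof}

\section{Minimum Problems}

We recall the two functionals on $SBV_c^\ell(0,1)$ which are compared in \cite[Theorem 5.7]{SS}. The first is
\begin{equation}\label{H1}
H_1^\ell(u)=c_*+\sum_{j\in S_u\cap\{0,1\}}g(j)+B_{IJ}\,\#\big(S_u\cap(0,1)\big).
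\end{equation}
It is the first order $\Gamma$-limit of the atomistic energy \cite[Theorem 4.2]{SSZ}; we use only the formula \eqref{H1}.

The second, $\Hq_1^{\ell,\T}$, is introduced in \cite[Theorem 4.8]{SS} as the $\Gamma$-limit of $\Hq_{1,n}$, which we have just computed. In order not to rely on that theorem, we take the explicit formula given there as the definition. It is obtained from $F$ by replacing $B_{BJ}(\theta_0)$ and $B_{BJ}(\theta_1)$ in the definition \eqref{g} of $g$ with $B_{IFJ}(\hat r(\T),b(0,\T),\theta_0)$ and $B_{IFJ}(\hat l(\T),b(1,\T),\theta_1)$, where
\begin{align*}
B_{IFJ}(p,q,\theta)&=\min\big\{B_{BJ}(\theta),\ B(\theta,\gamma)+\tilde B(p,q)\big\},\\
\tilde B(p,q)&=\min\big\{B_{IF}(p-1)+B(\gamma)+2e,\ B(\gamma)+(p+\tfrac12)e,\ qe\big\},\\
B_{IF}(k)&=\inf\big\{\tfrac12J_1(z_0)+L(z_0,\dots,z_m)+(k+\tfrac12)V(z_m):m\ge0,\ z_i\in D\big\},
\end{align*}
and $B_{IF}(\infty)=B(\gamma)$.

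\begin{theorem}[{\cite[Theorem 5.7]{SS}}]\label{main}
Let $\theta_0,\theta_1>0$ and $\ell>\gamma$, and assume {\rm[H1]--[H4]} and \eqref{scales}--\eqref{coarse}. Then $\Hq_{1,n}$ $\Gamma$-converges in $L^1(0,1)$ to $\Hq_1^{\ell,\T}$, and
\begin{equation}\label{formula}
\Hq_1^{\ell,\T}(u)=H_1^\ell(u)-\sum_{x\in S_u\cap(0,1)}\big(b(x,\T)J_0(\gamma)+B_{IJ}\big)\qquad\text{for }u\in SBV_c^\ell(0,1).
\end{equation}
Moreover,
\begin{equation}\label{minima}
\min_u\Hq_1^{\ell,\T}(u)=\min_uH_1^\ell(u)=c_*+\min\{g(0),g(1)\}.
\end{equation}
Every minimizer $u$ of $\Hq_1^{\ell,\T}$ has $S_u\subset\{0,1\}$. If in addition {\rm[H5]} holds, then $\#S_u=1$.
\end{theorem}

\begin{proof}
Let $p,q\ge2$. Appending $\gamma$ to a path, as in \eqref{key}, gives $B_{IF}(p-1)\ge B(\gamma)$. The three numbers in the definition of $\tilde B(p,q)$ are therefore at least $B_{IJ}$, $\frac12B_{IJ}+e$ and $2e$, respectively. By Lemma~\ref{lem:g}, $\tilde B(p,q)\ge B_{IJ}\ge g(j)$, so that $B_{IFJ}(p,q,\theta_j)=B_{BJ}(\theta_j)$. Hence $\Hq_1^{\ell,\T}=F$. This is \eqref{formula}, and the $\Gamma$-convergence is Theorem~\ref{thm:gamma}.

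Both $F$ and $H_1^\ell$ equal $c_*$ plus a sum of non-negative costs over $S_u$, and $S_u$ can be any non-empty finite subset of $[0,1]$. A point $j\in\{0,1\}$ costs $g(j)\le B_{IJ}$ in both functionals. An interior point costs $B_{IJ}$ in $H_1^\ell$, and at least $2e>B_{IJ}$ in $F$. This proves \eqref{minima} and shows that minimizers of $F$ have no interior jump. Under [H5], both $g(0)$ and $g(1)$ are positive, which excludes $S_u=\{0,1\}$.
\end{proof}

\begin{remark}\label{rem}
(a) The assumptions $J_2(\gamma)<0$ and $J_2(\delta_1)<0$ of \cite[Theorem 5.7]{SS}, where $\delta_1$ is the minimizer of $J_1$, were not needed.

(b) The condition $b(x,\T)\ge2$ is printed in \cite[Theorem 5.7]{SS} for $x\in(0,1)$. The proof there also applies it at $x=0,1$, and the sentence introducing the theorem asks for two bonds in every element. The endpoints cannot be omitted. Indeed, let $J_2(\delta_1)<0$ and $\theta_0=\theta_1=\gamma$. Then $c_*=c$ and $-e\le J_1(\delta_1)+J_2(\delta_1)<J_1(\delta_1)$, so \eqref{Winf} gives
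\[
g(0)=g(1)=2d(\gamma,\infty)\ge J_1(\delta_1)+2e>e .
\]
Let the first inner element consist of one bond and all other elements of two. Then \eqref{coarse} fails only at $x=0$. Opening this single bond and keeping all other strains equal to $\gamma$ gives, by \eqref{identity}, the limiting energy $c+e<\min H_1^\ell$. Compare \cite[Proposition 5.9]{SS}.
\end{remark}

\end{document}
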